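\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\begin{document}

\title[Anisotropic quasi-geostrophic and porous media equations]{On the global regularity for the anisotropic quasi-geostrophic and porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the surface quasi-geostrophic equation with dissipation $|\pa_1|^\gamma+|\pa_2|^\beta$, $0<\beta\le\gamma\le2$, is globally well-posed for large data as soon as $\gamma>1$. This is the whole subcritical range; earlier results required $\gamma(1+\beta)>2$. When the velocity is $s$ derivatives more singular, we again reach the whole subcritical range $1/\gamma+s/\beta<1$. We also prove global regularity for the porous media equation in every dimension, with only horizontal diffusion of any order $\gamma>1$. Our estimates echo the principle of Chemin, used for anisotropic dissipation by Paicu and Zhu, that regularity along some directions can control the velocity gradient. Here this regularity is extracted from the maximum principle by a weighted energy.
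\end{abstract}
\maketitle

\section{Introduction}

An active scalar is a temperature carried by an incompressible flow which it determines itself. Two classical examples are the surface quasi-geostrophic (SQG) equation, a model for fronts in a rotating stratified fluid \cite{CMT}, and convection in a porous medium. In both settings the diffusion can be much stronger in some directions than in others. This paper deals with the generalized SQG equation with horizontal and vertical dissipation of different orders,
\begin{equation}\label{sqg}
\left\{\begin{aligned}
&\pa_t\theta+u\cdot\nabla\theta+\mu|\pa_1|^\gamma\theta+\nu|\pa_2|^\beta\theta=0,\qquad x\in\R^2,\ t>0,\\
&u=\nabla^\perp\Lambda^{s-1}\theta,\\
&\theta(0,x)=\theta_0(x),
\end{aligned}\right.
\end{equation}
and with the porous media equation without vertical diffusion,
\begin{equation}\label{ipm}
\left\{\begin{aligned}
&\pa_t\theta+u\cdot\nabla\theta+\mu(-\Delta_h)^{\gamma/2}\theta=0,\qquad x\in\R^d,\ t>0,\\
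&u=-\nabla P+\theta n,\qquad\nabla\cdot u=0,\\
&\theta(0,x)=\theta_0(x).
\end{aligned}\right.
\end{equation}
Here $\mu,\nu>0$, $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\pa_2,\pa_1)$, and $\Delta_h$ acts on $x_h=(x_1,\dots,x_{d-1})$. The unit vector $n$ gives the direction of buoyancy and is arbitrary. The case $s=0$ of \eqref{sqg} is the SQG equation, and $0<s<1$ gives the more singular models of \cite{CCCGW}. Exchanging $x_1$ and $x_2$ and the sign of $\theta$, we may assume $\beta\le\gamma$.

With the isotropic dissipation $\Lambda^\gamma$, the SQG equation is globally regular for $\gamma>1$ \cite{CW} and for $\gamma=1$ \cite{KNV,CV,CoV}. For $0<s<1$ the critical order is $1+s$, and it was reached in \cite{MX}. The porous media equation with $\gamma\ge1$ is treated in \cite{CCGO,YY}. All these proofs rest on a smoothing effect which beats or matches the drift in every direction.

Much less is known when one direction is only weakly dissipated. Wu, Xu and Ye \cite{WXY} treated the SQG equation with $\gamma=2$ and $\nu=0$. Ye \cite{Ye1,Ye2} then proved global regularity for $s=0$ and $0<\beta\le\gamma<2$ under a condition which reads, in our notation,
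\begin{equation}\label{ye}
\gamma(1+\beta)>2 .
\end{equation}
Amara and Benameur \cite{AB,A} considered rougher data inside this region. Condition \eqref{ye} forces $\gamma\to2$ as $\beta\to0$, whereas scaling suggests only $\gamma>1$. To our knowledge the range $1<\gamma\le2/(1+\beta)$ has remained open. We know of no large data result for \eqref{sqg} with $s>0$ and $\beta<\gamma$, or for \eqref{ipm} with $\gamma<2$. A similar gap for the 2D primitive equations, whose velocity law is different, was recently closed by Lin and Tan \cite{LT}.

The quantity to be controlled is $g=\nabla\theta$. Let $L$ be the dissipation in either system and put $\cD=\pa_t+u\cdot\nabla+L$. Then $\cD g=S$ with $S_i=-\pa_iu\cdot g$. Writing $u=(u^h,u^d)$ and using incompressibility, we find
\begin{equation}\label{stretch}
-g\cdot S=\sum_{i<d}\sum_{j\le d}\pa_iu^j\,g_ig_j-(\nabla_h\cdot u^h)\,g_d^2+\sum_{j<d}\pa_du^j\,\pa_j\theta\,g_d .
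\end{equation}
Each term carries a horizontal derivative, and this recalls the idea of striated regularity. Chemin \cite{Ch} showed that regularity of the vorticity along one family of directions bounds the velocity gradient. Paicu and Zhu \cite{PZ}, building on \cite{DP}, applied this principle to the anisotropic Boussinesq system, where horizontal dissipation can supply the regularity. In \cite[Lemma 4.1]{PZ}, incompressibility reduces every entry of $\nabla u$ except $\pa_2u^1$ to a horizontal derivative, and a trace inequality takes care of the remaining one. A similar reduction by incompressibility appears in \eqref{stretch}.

The obstacle is that our velocity is no smoother than $\theta$. Moreover, the equation for $\nabla_h\theta$ has the source $\nabla_hu^d\,\pa_d\theta$, so horizontal regularity cannot be estimated on its own. We therefore use it as a weight. If $\Gamma(\theta)$ is the pointwise density of dissipation, then $\cD\theta^2=-2\Gamma(\theta)$. Since $\theta$ is bounded, the energy $\int(C+\theta^2)|g|^2$ is equivalent to $\int|g|^2$, but it also dissipates $\int\Gamma(\theta)|g|^2$. As $u$ is nonlocal in $\theta$, we add an average $\kappa*\theta^2$ to the weight. The commutator which this creates has the same horizontal structure as \eqref{stretch}, and the estimate closes.

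Our result for \eqref{sqg} is the following.

\begin{theorem}\label{thm1}
Let $0\le s<1$ and $0<\beta\le\gamma\le2$ satisfy
\begin{equation}\label{sub}
\frac1\gamma+\frac s\beta<1 .
\end{equation}
For every $\theta_0\in H^1\cap L^\infty$, system \eqref{sqg} has a unique global solution such that, for all $T>0$,
\[
\theta\in C([0,T];L^2)\cap L^\infty([0,T];H^1\cap L^\infty),\qquad L^{1/2}\theta\in L^2([0,T];H^1).
\]
It satisfies $\sup_{t\ge0}\|\nabla\theta(t)\|_{L^2}\le C(1+\|\nabla\theta_0\|_{L^2})$, where $C$ depends only on the parameters and on $\|\theta_0\|_{L^2\cap L^\infty}$. If $\theta_0\in H^m$ for some $m>1$, then $\theta\in L^\infty([0,T];H^m)$ for all $T>0$.
\end{theorem}

Taking $s=0$ removes condition \eqref{ye}.

\begin{cor}\label{cor}
The SQG equation with dissipation $\mu|\pa_1|^{\gamma}+\nu|\pa_2|^{\beta}$, $\beta,\gamma\in(0,2]$, is globally regular for arbitrary data in $H^m$, $m>1$, whenever $\max(\beta,\gamma)>1$.
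\end{cor}

For \eqref{ipm} no vertical diffusion is needed.

\begin{theorem}\label{thm2}
Let $d\ge2$, $1<\gamma\le2$ and $m>1+d/2$. For every $\theta_0\in H^m(\R^d)$, system \eqref{ipm} has a unique global solution $\theta\in C([0,\infty);H^m)$.
\end{theorem}

\begin{remark}
We call \eqref{sub} subcritical for the following formal reason. At frequencies $|\xi_2|\gg|\xi_1|$ the velocity is close to $\nabla^\perp|\pa_2|^{s-1}\theta$. For this law, the zoom $\theta(t/\lambda,x_1/\lambda^{1/\gamma},x_2/\lambda^{1/\beta})$ preserves the linear part and the $L^\infty$ norm, and multiplies the nonlinearity by $\lambda^{1/\gamma+s/\beta-1}$. If $\beta=\gamma$, then \eqref{sub} is the usual condition $\gamma>1+s$. We prove nothing about equality in \eqref{sub}, or about \eqref{sqg} with $\nu=0$.
\end{remark}

\begin{remark}
Weighting the gradient by a function of a bounded solution is Bernstein's classical device; see \cite{LSU}. The pointwise use of fractional dissipation goes back to \cite{CC,CoV}. Lemma \ref{lem-key} is in the spirit of the theory of Sobolev multipliers \cite{MS}, and we expand the commutator as in \cite{DL}. What we add is a nonlocal weight which is stable under this commutator and controls the velocity without any H\"older estimate.
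\end{remark}

Section 2 collects notation and lemmas. Section 3 establishes the weighted inequality common to both systems and proves Theorem \ref{thm1}. Section 4 proves Theorem \ref{thm2}. The lemmas of Section 2 are proved in the Appendix.

\section{Preparations}

We treat both systems at once by writing $L=\mu(-\Delta_h)^{\gamma/2}+\nu|\pa_d|^\beta$, with $d=2$ for \eqref{sqg} and $\nu=0$ for \eqref{ipm}. Set $b=\beta$ for \eqref{sqg}, and $b=\gamma$, $s=0$ for \eqref{ipm}. In both cases $\gamma>1$, and we can fix $\eps$ and $\sigma$ with
\begin{equation}\label{eps}
0<2\eps<b\Big(1-\frac1\gamma\Big)-s,\qquad \sigma=\frac2\gamma-1\in[0,1).
\end{equation}
Then $\eps<\min(\frac12,1-\sigma)$. Constants $C,c>0$ may depend on these parameters, on the exponents under consideration and on $\|\theta_0\|_{L^2\cap L^\infty}$.

A function is called smooth if it is bounded with all its derivatives, and $H^\infty=\bigcap_mH^m$. We write $\tau_zf=f(\cdot-z)$ and $\delta_zf=f(\cdot+z)-f$, and identify $y\in\R^{d-1}$ with $(y,0)$. The nonhomogeneous Littlewood--Paley blocks \cite{BCD} are denoted by $\Delta_q$, $q\ge-1$, and those in $x_h$ by $\Delta_q^h$. For $q\ge0$ the spectrum of $\Delta_qf$ lies in $\{\frac342^q\le|\xi|\le\frac832^q\}$. For a Schwartz function $h$ on $\R^N$ we put $h_q=2^{Nq}h(2^q\cdot)$.

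Let $\|f\|_{\cH^\alpha}=\|(1+L)^{\alpha/2}f\|_{L^2}$. Since $2/\gamma=1+\sigma$, Plancherel's formula gives
\begin{equation}\label{dual}
\Big|\int\pa_if\,f'\,dx\Big|\le C\|f\|_{\cH^1}\|f'\|_{\cH^\sigma},\qquad i<d .
\end{equation}
The carr\'e du champ of $L$ is $\Gamma(f,f')=\frac12\big(fLf'+f'Lf-L(ff')\big)$. We write $\Gamma(f)=\Gamma(f,f)$, and sum over components for vector fields. The horizontal part of $\Gamma(f,f')$ equals
\[
c\int_{\R^{d-1}}\frac{\delta_yf\,\delta_yf'}{|y|^{d-1+\gamma}}\,dy\quad(\gamma<2),\qquad \mu\,\nabla_hf\cdot\nabla_hf'\quad(\gamma=2),
\]
and the vertical part is analogous. In particular $\int\Gamma(f,f')=\int fLf'$ and $\|f\|_{\cH^1}^2=\|f\|_{L^2}^2+\int\Gamma(f)$.

\begin{lemma}\label{lem-gamma}
For smooth $f,f'$ and $h\in L^1$ we have $|\Gamma(f,f')|^2\le\Gamma(f)\Gamma(f')$ and
\begin{equation}\label{gam}
\begin{gathered}
\Gamma(ff')\le2\|f\|_{L^\infty}^2\Gamma(f')+2|f'|^2\Gamma(f),\\
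\Gamma(h*f)\le\|h\|_{L^1}\,|h|*\Gamma(f),\qquad\Gamma(f)\le C\|f\|_{W^{1,\infty}}^2 .
\end{gathered}
\end{equation}
If $v\in H^\infty$, then $\int\Gamma(f,v^2)=2\int v\,\Gamma(f,v)$. If $p\in\{2,6,10,\dots\}$ and $g$ is smooth, scalar or vector valued, then
\begin{equation}\label{convex}
L|g|^p+c_p\Gamma(|g|^{p/2-1}g)\le p|g|^{p-2}g\cdot Lg,\qquad c_p>0.
\end{equation}
\end{lemma}

By \eqref{convex} and interpolation of the linear transport-diffusion flow, $H^\infty$ solutions of both systems obey the maximum principle $\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p}$, $2\le p\le\infty$. Next come two inequalities of Bernstein type; the second is a version of the one in \cite{CMZ}.

\begin{lemma}\label{lem-bern}
Let $f\in H^\infty$ and $q\ge0$.

\textup{(i)} If $\widehat f$ is supported in $\{|\xi|\le3\cdot2^q\}$, then $|2^{-q}\nabla_hf|^2\le C2^{-\gamma q}\Gamma(f)$ pointwise. If also $\nu>0$, then $|2^{-q}\pa_df|^2\le C2^{-\beta q}\Gamma(f)$.

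\textup{(ii)} If $p\in\{2,6,10,\dots\}$, then $2^{\gamma q}\|\Delta_q^hf\|_{L^p}^p\le C\int\Gamma\big((\Delta^h_qf)^{p/2}\big)$.
\end{lemma}

Our averaging kernel is
\[
\kappa(z)=c\,|z|^{\eps-d}(1+|z|^2)^{-1},\qquad\int_{\R^d}\kappa=1 .
\]

\begin{lemma}\label{lem-kappa}
For $0<\lambda\le1$, $q\ge0$ and any Schwartz function $h$ on $\R^d$,
\[
|z||\nabla\kappa|\le C\kappa,\qquad\kappa*\kappa\le C\kappa,\qquad\lambda^{-d}\kappa(\cdot/\lambda)\le\lambda^{-\eps}\kappa,\qquad|h_q|\le C_h2^{\eps q}\kappa .
\]
\end{lemma}

We measure striated regularity against a weight, as follows.

\begin{defin}
Let $H\ge1$ be a bounded function and put
\[
Z_H(v)=\int H|v|^2\,dx+\int\Gamma(v)\,dx .
\]
A smooth function $\phi$ is \emph{$H$-tame} if $\|\phi\|_{L^\infty}\le C$ and $\Gamma(\phi)\le CH$. A smooth function $f$ is \emph{$H$-admissible} if it is a uniformly convergent sum $\sum_{q\ge-1}f_q$ of smooth functions with
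\begin{equation}\label{adm}
\|f_q\|_{L^\infty}\le C2^{sq},\qquad\Gamma(f_q)\le C2^{(2s+\eps)q}H,\qquad|f_q|^2\le C2^{(2s+\eps-b)q}H .
\end{equation}
\end{defin}

A tame function is admissible, with the single term $q=-1$. By \eqref{gam}, multiplication by a tame function preserves both classes, and
\begin{equation}\label{mult}
\|\phi v\|_{\cH^1}^2\le CZ_H(v)\qquad\text{if $\phi$ is $H$-tame}.
\end{equation}
Condition \eqref{sub} enters the weighted estimates through the next lemma.

\begin{lemma}\label{lem-sum}
Let $F=\sum_{q\ge-1}F_q$ in $L^2$, where
\[
\|F_q\|_{L^2}\le2^{sq}\min\big(A_0,\,2^{(\eps-b)q/2}A_1\big),\qquad\|F_q\|_{\cH^1}\le2^{(s+\eps/2)q}A_1 .
\]
Then $\|F\|_{\cH^\sigma}\le CA_0^\eps A_1^{1-\eps}$.
\end{lemma}

The following estimate takes the place of a Lipschitz bound on the velocity.

\begin{lemma}\label{lem-key}
Let $\phi$ be $H$-tame and $f$ be $H$-admissible. For $i<d$ and any two components $v_j,v_k$ of a vector field $v\in H^\infty$,
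\[
\Big|\int\phi\,\pa_if\,v_jv_k\,dx\Big|+\Big|\int f\,\pa_i\phi\,v_jv_k\,dx\Big|\le C\|v\|_{L^2}^\eps Z_H(v)^{1-\eps/2}.
\]
\end{lemma}

The last lemma concerns \eqref{sqg} only. It is a Fourier version of the trace argument of \cite{PZ}. Put $r=s/\beta$, so that $r<\frac12$, and fix $\rho$ with $1/\gamma+r<\rho<1$.

\begin{lemma}\label{lem-trace}
The form
\[
\cT(f_1,f_2,f_3)=\iint|\zeta|^{s-1}|\zeta_1\eta_2-\zeta_2\eta_1|\,|\widehat f_1(\zeta)|\,|\widehat f_2(\eta)|\,|\widehat f_3(\zeta+\eta)|\,d\zeta\,d\eta
\]
satisfies
\[
\cT(f_1,f_2,f_3)\le C\sum_{j\in\{0,r\}}\|f_1\|_{\cH^{\rho-j}}\|\nabla f_2\|_{\cH^{\rho-j}}\|f_3\|_{\cH^{2j}} .
\]
\end{lemma}

\section{The Case of the Quasi-Geostrophic Equation}

We first derive the weighted inequality. We then bound $\nabla\theta$ in $L^2$, and finally pass to higher derivatives.

\subsection{A priori estimates for the striated regularity}

In this subsection $\theta\in C^1([0,T];H^\infty)$ solves either \eqref{sqg} or \eqref{ipm}. Let $B=\|\theta_0\|_{L^\infty}$ and
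\[
\Theta=\theta^2,\qquad V=\Theta+\kappa*\Theta,\qquad G_0=\Gamma(\theta)+\kappa*\Gamma(\theta),\qquad G=1+G_0,\qquad Z=Z_G .
\]

\begin{lemma}\label{lem-G}
The functions $\theta$, $\Theta$, $V$ are $G$-tame, and $\Gamma(V)\le8B^2G_0$. For $0<\lambda\le1$,
\begin{equation}\label{avg}
\int\kappa(z)\,\tau_{\lambda z}G\,dz\le C\lambda^{-\eps}G .
\end{equation}
For a fixed Schwartz function $h$ and all $q\ge0$,
\begin{equation}\label{block}
\|h_q*\theta\|_{L^\infty}\le C,\qquad\Gamma(h_q*\theta)\le C2^{\eps q}G,\qquad Z(h_q*v)\le C2^{\eps q}Z(v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gam}, $\Gamma(\Theta)\le4B^2\Gamma(\theta)$, and so
\[
\Gamma(V)\le2\Gamma(\Theta)+2\kappa*\Gamma(\Theta)\le8B^2G_0 .
\]
Since $\kappa*\kappa\le C\kappa$, we have $\kappa*G\le CG$. The third inequality of Lemma \ref{lem-kappa} then gives \eqref{avg}. The first two bounds in \eqref{block} follow from \eqref{gam} and $|h_q|\le C2^{\eps q}\kappa$. For the last one, $\int\Gamma(h_q*v)\le C\int\Gamma(v)$ and, as $\kappa$ is even,
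\[
\int G|h_q*v|^2\le C2^{\eps q}\int G\,\big(\kappa*|v|^2\big)=C2^{\eps q}\int(\kappa*G)|v|^2\le C2^{\eps q}\int G|v|^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-weight}
Assume that the components of $u$ are $G$-admissible. Let $v\in C^1([0,T];H^\infty)$ be a vector field such that
\[
\cD|v|^2+c_0\Gamma(v)\le F
\]
for some constant $c_0>0$ and some $F\in C([0,T];L^1)$. Set $w=c_0^{-1}(1+32B^2)+V$. Then $w$ is $G$-tame, $c\le w\le C$, and
\begin{equation}\label{weighted}
\frac d{dt}\int w|v|^2+Z(v)\le\int wF+C\|v\|_{L^2}^\eps Z(v)^{1-\eps/2}.
\end{equation}
\end{prop}

\begin{proof}
The claims on $w$ follow from Lemma \ref{lem-G}. From $\cD\Theta=-2\Gamma(\theta)$ we get
\[
\cD w=-2G_0+\mathcal C,\qquad\mathcal C=\int\kappa(z)\,(u-\tau_zu)\cdot\tau_z\nabla\Theta\,dz .
\]
Since $\cD(w|v|^2)=|v|^2\cD w+w\cD|v|^2-2\Gamma(V,|v|^2)$, integration gives
\[
\frac d{dt}\int w|v|^2+2\int G_0|v|^2+c_0\int w\Gamma(v)\le\int wF+\int\mathcal C|v|^2-2\int\Gamma(V,|v|^2).
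\]
By Lemmas \ref{lem-gamma} and \ref{lem-G},
\[
2\Big|\int\Gamma(V,|v|^2)\Big|\le4\int|v|\,\Gamma(V)^{1/2}\Gamma(v)^{1/2}\le\int G_0|v|^2+32B^2\int\Gamma(v).
\]
As $c_0w\ge1+32B^2$, we obtain
\begin{equation}\label{w1}
\frac d{dt}\int w|v|^2+Z(v)\le\int wF+\|v\|_{L^2}^2+\int\mathcal C|v|^2 .
\end{equation}

It remains to treat $\mathcal C$. In its vertical part we write $\tau_z\pa_d\Theta=-\pa_{z_d}(\tau_z\Theta)$ and integrate by parts in $z$. There is no contribution from $z=0$, because $\kappa(z)(u^d-\tau_zu^d)=O(|z|^{1+\eps-d})$. We also use
\[
u^d-\tau_zu^d=\int_0^1z\cdot\tau_{\lambda z}\nabla u^d\,d\lambda,\qquad\pa_du^d=-\nabla_h\cdot u^h .
\]
The result is
\begin{equation}\label{comm}
\begin{aligned}
\mathcal C={}&\sum_{i<d}\int\kappa(z)\,(u^i-\tau_zu^i)\,\pa_i\tau_z\Theta\,dz-\sum_{i<d}\int\kappa(z)\,\pa_i\tau_zu^i\;\tau_z\Theta\,dz\\
&+\sum_{i<d}\int\!\!\int_0^1\pa_d\kappa(z)\,\big(z_i\,\pa_i\tau_{\lambda z}u^d-z_d\,\pa_i\tau_{\lambda z}u^i\big)\,\tau_z\Theta\,d\lambda\,dz .
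\end{aligned}
\end{equation}
Only horizontal derivatives of $u$ and $\Theta$ remain.

Let $H_{z,\lambda}=G+\tau_zG+\tau_{\lambda z}G$. Uniformly in $(z,\lambda)$, the function $\tau_z\Theta$ is $H_{z,\lambda}$-tame, and the components of $u$, $\tau_zu$, $\tau_{\lambda z}u$ are $H_{z,\lambda}$-admissible. Lemma \ref{lem-key} and $|z||\nabla\kappa|\le C\kappa$ therefore give
\[
\Big|\int\mathcal C|v|^2\Big|\le C\|v\|_{L^2}^\eps\int\!\!\int_0^1Z_{H_{z,\lambda}}(v)^{1-\eps/2}\kappa(z)\,d\lambda\,dz .
\]
By Jensen's inequality, \eqref{avg} and $\int_0^1\lambda^{-\eps}d\lambda<\infty$, this is at most $C\|v\|_{L^2}^\eps Z(v)^{1-\eps/2}$. The term $\|v\|_{L^2}^2$ in \eqref{w1} obeys the same bound, since $G\ge1$.
\end{proof}

\subsection{A priori estimates for $\nabla\theta$}

For the rest of this section $\theta$ solves \eqref{sqg}.

\begin{lemma}\label{lem-admsqg}
The components of $u=\nabla^\perp\Lambda^{s-1}\theta$ are $G$-admissible.
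\end{lemma}

\begin{proof}
Take $f_q=\Delta_qu^j$. We have $\|f_{-1}\|_{W^{1,\infty}}\le C\|\theta\|_{L^2}$, so $f_{-1}$ is tame.

For $q\ge0$ we have $f_q=2^{sq}h_q*\theta$, where $\widehat h$ is smooth and supported in $\{\frac34\le|\xi|\le\frac83\}$. Thus \eqref{block} gives the first two bounds in \eqref{adm}. Next write $h=\pa_1h^1+\pa_2h^2$ with $h^i=\pa_i\Delta^{-1}h$, which are Schwartz functions. Then
\[
f_q=2^{sq}\sum_{i=1,2}2^{-q}\pa_i(h^i_q*\theta).
\]
By Lemma \ref{lem-bern}(i), \eqref{block} and $\beta\le\gamma$, we get $|f_q|^2\le C2^{(2s+\eps-\beta)q}G$.
\end{proof}

\begin{prop}\label{prop-H1}
Every solution $\theta\in C^1([0,T];H^\infty)$ of \eqref{sqg} satisfies
\[
\sup_{[0,T]}\|\nabla\theta\|_{L^2}^2\le C\big(1+\|\nabla\theta_0\|_{L^2}^2\big),\qquad\int_0^T\|\nabla\theta\|_{\cH^1}^2\,dt\le C\big(1+T+\|\nabla\theta_0\|_{L^2}^2\big),
\]
with $C$ independent of $T$.
\end{prop}

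\begin{proof}
Since $\cD|g|^2+2\Gamma(g)=2g\cdot S$, Proposition \ref{prop-weight} applies with $v=g$, $c_0=2$ and $F=2g\cdot S$. Put $Q=\|g\|_{L^2}^\eps Z(g)^{1-\eps/2}$. By Lemma \ref{lem-key} with $\phi=w$, the first two groups of terms in \eqref{stretch} contribute at most $CQ$ to $\int wF$.

The remaining term contains $\pa_2u^1$. Write $\pa_2u^1=\Delta_{-1}\pa_2u^1+\varpi$. The first part is bounded by $C\|\theta\|_{L^2}$, so it contributes at most $C\|g\|_{L^2}^2\le CQ$. For the second part,
\[
J:=\int w\,\varpi\,\pa_1\theta\,g_2=\int\pa_1(\theta wg_2)\,\varpi-\int\pa_1(wg_2)\,\theta\varpi .
\]
Both $w$ and $\theta w$ are tame. Hence \eqref{dual} and \eqref{mult} give
\[
|J|\le CZ(g)^{1/2}\big(\|\varpi\|_{\cH^\sigma}+\|\theta\varpi\|_{\cH^\sigma}\big).
\]
Now $\varpi=\sum_{q\ge0}\varpi_q$, where $\varpi_q=2^{sq}h_q*g_2$ and $h$ is as in the proof of Lemma \ref{lem-admsqg}. On the spectrum of $\varpi_q$ the symbol of $1+L$ is at least $c2^{\beta q}$. So, for $\phi=1$ and for $\phi=\theta$,
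\[
\|\phi\varpi_q\|_{L^2}\le C2^{sq}\min\big(\|g\|_{L^2},\,2^{-\beta q/2}Z(g)^{1/2}\big).
\]
Moreover \eqref{mult} and \eqref{block} give $\|\phi\varpi_q\|_{\cH^1}\le C2^{(s+\eps/2)q}Z(g)^{1/2}$. By Lemma \ref{lem-sum},
\[
\|\phi\varpi\|_{\cH^\sigma}\le C\|g\|_{L^2}^\eps Z(g)^{(1-\eps)/2},
\]
and therefore $|J|\le CQ$.

Inserting these bounds in \eqref{weighted} and using Young's inequality, we find
\[
\frac d{dt}\int w|g|^2+\frac12Z(g)\le C\|g\|_{L^2}^2 .
\]
Splitting the frequencies at $|\xi|=R$ gives $\|g\|_{L^2}^2\le R^2\|\theta_0\|_{L^2}^2+CR^{-\beta}Z(g)$. For $R$ large we conclude that
\[
\frac d{dt}\int w|g|^2+\frac14Z(g)\le C .
\]
Both estimates follow, because $c\|g\|_{L^2}^2\le\int w|g|^2\le CZ(g)$ and $\|g\|_{\cH^1}^2\le Z(g)$.
\end{proof}

\subsection{A priori estimates for higher derivatives and proof of Theorem \ref{thm1}}

Put $N_0=\|\nabla\theta\|_{L^2}$ and $N_1=\|\nabla\theta\|_{\cH^1}$.

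\begin{lemma}\label{lem-high}
There are $K>0$ and $a\in(0,2)$ such that
\begin{equation}\label{high}
\frac d{dt}\|v\|_{L^2}^2+\|v\|_{\cH^1}^2\le C(1+N_0)^K(1+N_1)^a\|v\|_{L^2}^2,
\end{equation}
with $C$ independent of the data, in each of the following cases:

\textup{(i)} $v=\Lambda^m\theta$, where $m\ge1$ and $\theta$ is an $H^\infty$ solution;

\textup{(ii)} $v=\theta-\tilde\theta$, where $\theta,\tilde\theta$ are solutions in the class of Theorem \ref{thm1}.
\end{lemma}

\begin{proof}
In case (i) the nonlinear term is $\int\big(\Lambda^m(u\cdot\nabla\theta)-u\cdot\nabla\Lambda^m\theta\big)v$. Since
\[
\big||\zeta+\eta|^m-|\eta|^m\big|\le C\big(|\zeta||\eta|^{m-1}+|\zeta|^m\big),
\]
it is bounded by $C\cT(\Lambda\theta,\Lambda^{m-1}\theta,v)+C\cT(v,\theta,v)$.

In case (ii) we have $\pa_tv+\tilde u\cdot\nabla v+Lv=-\nabla^\perp\Lambda^{s-1}v\cdot\nabla\theta$. Products of functions in $H^{1-s}$ and $H^1$ lie in $L^2$, so $v\in L^\infty_tH^1$ and $\pa_tv\in L^\infty_tH^{-1}$. This justifies the energy identity, in which the nonlinear term is bounded by $C\cT(v,\theta,v)$.

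In both cases Lemma \ref{lem-trace} and interpolation bound the nonlinear term by
\[
C\sum_{j\in\{0,r\}}N_0^{1-\rho+j}N_1^{\rho-j}\|v\|_{L^2}^{2-\rho-j}\|v\|_{\cH^1}^{\rho+j}.
\]
By Young's inequality this is at most
\[
\frac12\|v\|_{\cH^1}^2+C\sum_{j\in\{0,r\}}\big(N_0^{1-\rho+j}N_1^{\rho-j}\big)^{\frac2{2-\rho-j}}\|v\|_{L^2}^2 .
\]
The power of $N_1$ is $2(\rho-j)/(2-\rho-j)$, which is less than $2$ because $\rho<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $\theta_0\in H^\infty$. The Friedrichs approximations, obtained by projecting the equation on $\{|\xi|\le k\}$, satisfy the $L^2$ bound and \eqref{high} in case (i). For $m=1$, since $a<2$, Young's inequality gives
\[
\frac d{dt}N_0^2+\frac12N_1^2\le C(1+N_0)^{K'}
\]
for some $K'$. Hence $N_0$ and $\int N_1^2\,dt$ are bounded, uniformly in $k$, on an interval whose length depends only on an upper bound for $\|\nabla\theta_0\|_{L^2}$. By \eqref{high} all $H^m$ norms are bounded on this interval, and compactness yields an $H^\infty$ solution there. Proposition \ref{prop-H1} bounds $N_0$ independently of time, so this construction can be repeated with a fixed time step. The solution is global.

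For $\theta_0\in H^1\cap L^\infty$ we mollify the data, which increases none of their norms. The corresponding solutions satisfy the bounds of Proposition \ref{prop-H1} uniformly. By Lemma \ref{lem-high}(ii) they form a Cauchy family in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^s)$. The limit solves \eqref{sqg} and inherits all the bounds.

Uniqueness follows from Lemma \ref{lem-high}(ii) and Gr\"onwall's lemma. The $H^m$ bound follows from Lemma \ref{lem-high}(i), applied to the approximate solutions.
\end{proof}

\section{The Case of the Porous Media Equation}

We now consider \eqref{ipm}, so that $\nu=0$, $s=0$ and $b=\gamma$. We recall the local theory, which comes from the classical energy method and the commutator estimate of \cite{KP}; the nonnegative operator $L$ does not affect it. For $\theta_0\in H^m$, $m>1+d/2$, there is a unique maximal solution in $C([0,T^*);H^m)$. It satisfies
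\begin{equation}\label{kp}
\|\theta(t)\|_{H^m}\le\|\theta_0\|_{H^m}\exp\Big(C\int_0^t\big(\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)\,dt'\Big),
\end{equation}
and its $H^m$ norm is unbounded if $T^*<\infty$. In particular $T^*$ does not depend on $m$. Until the last proof, $\theta\in C^1([0,T];H^\infty)$ is a solution.

\subsection{A priori estimates for $\nabla\theta$}

Darcy's law provides by itself the decay in \eqref{adm} which came from the vertical dissipation in Section 3.

\begin{lemma}\label{lem-admipm}
The components of $u$ are $G$-admissible.
\end{lemma}

\begin{proof}
We have $u=\theta n-\nabla\Delta^{-1}(n\cdot\nabla\theta)$ and $\pa_d^2\Delta^{-1}=\mathrm{Id}-\Delta_h\Delta^{-1}$. So each $u^j$ is a linear combination of $\theta$, which is tame, and of functions $f=\pa_i\pa_k\Delta^{-1}\theta$ with $i<d$.

Take $f_q=\Delta_qf$. As before, $f_{-1}$ is tame. For $q\ge0$,
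\[
f_q=(\pa_ih)_q*\theta=2^{-q}\pa_i(h_q*\theta),
\]
where $\widehat h$ is smooth and supported in $\{\frac34\le|\xi|\le\frac83\}$. The first form and \eqref{block} give $\|f_q\|_{L^\infty}\le C$ and $\Gamma(f_q)\le C2^{\eps q}G$. The second form and Lemma \ref{lem-bern}(i) give $|f_q|^2\le C2^{(\eps-\gamma)q}G$.
\end{proof}

Since $u-\theta n$ is a gradient, we have
\begin{equation}\label{curl}
\pa_du^j=\pa_j(u^d-n_d\theta)+n_j\,\pa_d\theta,\qquad j<d .
\end{equation}
Inserting this in \eqref{stretch}, we see that
\begin{equation}\label{form}
\begin{gathered}
g\cdot S\ \text{ is a linear combination of terms }\ \pa_if\,g_jg_k,\\
\text{where }\ i<d\ \text{ and }\ f\in\{\theta,u^1,\dots,u^d\}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop-Lp}
For $2\le p<\infty$ we have $\|\nabla\theta(t)\|_{L^p}\le Ce^{Ct}\|\nabla\theta_0\|_{L^2\cap L^\infty}$.
\end{prop}

\begin{proof}
By interpolation we may assume $p\in\{2,6,10,\dots\}$. Then $v=|g|^{p/2-1}g$ belongs to $C^1([0,T];H^\infty)$, and \eqref{convex} gives
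\begin{equation}\label{gp}
\cD|v|^2+c_p\Gamma(v)\le F:=p|g|^{p-2}g\cdot S .
\end{equation}
By \eqref{form}, $F$ is a linear combination of terms $\pa_if\,v_jv_k$ with $i<d$ and $f$ admissible. Proposition \ref{prop-weight} and Lemma \ref{lem-key} therefore yield
\[
\frac d{dt}\int w|v|^2+Z(v)\le C\|v\|_{L^2}^\eps Z(v)^{1-\eps/2}\le\frac12Z(v)+C\int w|v|^2 .
\]
Since $\|v\|_{L^2}^2=\|g\|_{L^p}^p$, Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{A priori estimates for the Lipschitz norm of the velocity}

We can now proceed as in \cite{PZ}: we bound the horizontal derivatives first, and then recover the other entries of $\nabla u$. Below, $C(T)$ may depend on $T$ and on $\|\theta_0\|_{H^1\cap W^{1,\infty}}$.

\begin{prop}\label{prop-lip}
We have $\int_0^T\big(\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)\,dt\le C(T)$.
\end{prop}

\begin{proof}
Fix $p\in\{2,6,10,\dots\}$ with $p\ge2d$. For $q\ge0$ put $\theta_q=\Delta_q^h\theta$, and let $h_q$ be the kernel of $\Delta_q^h$ on $\R^{d-1}$. Then
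\[
\cD\theta_q=R_q:=\int_{\R^{d-1}}h_q(y)\,(u-\tau_yu)\cdot\tau_y\nabla\theta\,dy .
\]
By the Calder\'on--Zygmund inequality and Proposition \ref{prop-Lp},
\[
\|R_q\|_{L^p}\le C2^{-q}\|\nabla u\|_{L^{2p}}\|\nabla\theta\|_{L^{2p}}\le C(T)2^{-q}.
\]
From \eqref{convex} and Lemma \ref{lem-bern}(ii) we get
\[
\frac d{dt}\|\theta_q\|_{L^p}+c2^{\gamma q}\|\theta_q\|_{L^p}\le C(T)2^{-q}.
\]
Since $\|\theta_q(0)\|_{L^p}\le C2^{-q}\|\nabla\theta_0\|_{L^p}$, it follows that
\[
\int_0^T\|\theta_q\|_{L^p}\,dt\le C(T)2^{-(1+\gamma)q}.
\]

Let $f\in\{\theta,u^1,\dots,u^d\}$. The Bernstein, Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give
\[
\|\nabla_h\Delta_q^hf\|_{L^\infty}\le C2^q\|\theta_q\|_{L^p}^{1-d/p}\|\nabla\theta\|_{L^p}^{d/p},\qquad\|\nabla_h\Delta_{-1}^hf\|_{L^\infty}\le C\|\theta\|_{W^{1,p}} .
\]
As $1-d/p\ge\frac12$, H\"older's inequality in time shows that
\[
\int_0^T\|\nabla_hf\|_{L^\infty}\,dt\le C(T)\sum_{q\ge-1}2^{-(\gamma-1)q/2}\le C(T).
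\]

By \eqref{form}, $|g\cdot S|\le C\|\nabla_h(u,\theta)\|_{L^\infty}|g|^2$. We integrate \eqref{gp}, apply Gr\"onwall's lemma and let the exponent tend to infinity. This gives
\[
\|\nabla\theta(t)\|_{L^\infty}\le\|\nabla\theta_0\|_{L^\infty}\exp\Big(C\int_0^t\|\nabla_h(u,\theta)\|_{L^\infty}\,dt'\Big)\le C(T).
\]
Finally, incompressibility and \eqref{curl} yield $\|\nabla u\|_{L^\infty}\le C(\|\nabla_hu\|_{L^\infty}+\|\nabla\theta\|_{L^\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $H^\infty$ data, Proposition \ref{prop-lip} and \eqref{kp} give $T^*=\infty$. They also give a bound in $L^\infty([0,T];H^m)$ which depends only on $T$ and $\|\theta_0\|_{H^m}$.

For $\theta_0\in H^m$, take the global solutions $\theta^k$ with mollified data. For $t<T^*$ we have
\[
\frac d{dt}\|\theta^k-\theta\|_{L^2}\le C\|\nabla\theta\|_{L^\infty}\|\theta^k-\theta\|_{L^2},
\]
so $\theta^k(t)\to\theta(t)$ in $L^2$. Thus $\theta$ inherits the $H^m$ bound, and $T^*=\infty$.
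\end{proof}

\appendix
\section{Proofs of the Lemmas of Section 2}

\begin{proof}[Proof of Lemma \ref{lem-gamma}]
We may treat the two parts of $L$ separately. For a part of order two, everything follows from the chain rule and the Cauchy--Schwarz inequality.

A part of lower order has the form $Lf=-\mathrm{p.v.}\int\delta_yf\,d\pi(y)$, with $\pi$ a symmetric positive measure, and then $\Gamma(f,f')=\frac12\int\delta_yf\,\delta_yf'\,d\pi$. The first inequality of the lemma and \eqref{gam} follow from the Cauchy--Schwarz inequality, from
\[
\delta_y(ff')=f(\cdot+y)\,\delta_yf'+f'\,\delta_yf,
\]
and from $\int\min(1,|y|^2)\,d\pi<\infty$.

For the identity, write $\delta_y(v^2)=(v+v(\cdot+y))\delta_yv$. The change of variables $(x,y)\mapsto(x+y,-y)$ shows that the two resulting integrals are equal.

For \eqref{convex}, take $\xi=g(x)$ and $\xi'=g(x+y)$ in the elementary inequalities
\begin{align*}
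|\xi'|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot(\xi'-\xi)&\ge c(|\xi|+|\xi'|)^{p-2}|\xi'-\xi|^2\\
&\ge c'\big||\xi'|^{p/2-1}\xi'-|\xi|^{p/2-1}\xi\big|^2,
\end{align*}
and integrate with respect to $\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-bern}]
(i) The case $\gamma=2$ is trivial. Otherwise let $h$ be a Schwartz function on $\R^{d-1}$ whose Fourier multiplier equals $1$ on $\{|\xi_h|\le3\}$. For $i<d$, the function $\pa_ih$ has mean zero, so
\[
2^{-q}\pa_if=\int(\pa_ih)_q(y)\,\delta_{-y}f\,dy .
\]
By the Cauchy--Schwarz inequality,
\[
|2^{-q}\pa_if|^2\le C\,\Gamma(f)\int|(\pa_ih)_q(y)|^2|y|^{d-1+\gamma}\,dy=C2^{-\gamma q}\Gamma(f).
\]
The vertical case is identical.

(ii) Let $f'=\Delta_q^hf$ and $v=(f')^{p/2}$. There is a fixed Schwartz function $h$ of mean zero such that $f'=\int h_q(y)\,\delta_{-y}f'\,dy$. Since $p/2$ is odd, $|\delta_yf'|^p\le C|\delta_yv|^2$. By Plancherel's formula, $\|\delta_yv\|_{L^2}^2\le C|y|^\gamma\int\Gamma(v)$. Hence
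\[
\|f'\|_{L^p}^p\le C\int|h_q(y)|\,\|\delta_{-y}f'\|_{L^p}^p\,dy\le C2^{-\gamma q}\int\Gamma(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-kappa}]
The first and third inequalities are read off the formula for $\kappa$. The fourth follows from $|h|\le C_h\kappa$ and the third with $\lambda=2^{-q}$. For the second, $\kappa$ is radially decreasing and $\kappa(z/2)\le2^{d+2}\kappa(z)$. In $\int\kappa(z')\kappa(z-z')\,dz'$, one of $|z'|$ and $|z-z'|$ is at least $|z|/2$. Thus $\kappa*\kappa\le2^{d+3}\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sum}]
By interpolation,
\[
\|F_q\|_{\cH^\sigma}\le\|F_q\|_{L^2}^{\eps}\,\|F_q\|_{L^2}^{1-\sigma-\eps}\,\|F_q\|_{\cH^1}^\sigma\le2^{\alpha q}A_0^\eps A_1^{1-\eps},
\]
where
\[
\alpha=s+\frac{\eps(1-\eps)}2-\frac b2(1-\sigma-\eps)\le s-b\Big(1-\frac1\gamma\Big)+\frac32\eps .
\]
By \eqref{eps}, $\alpha<0$, and the series converges.
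\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Let $f$ be admissible and $F_q=f_qv_j$. The first and third bounds in \eqref{adm} give
\[
\|F_q\|_{L^2}\le C2^{sq}\min\big(\|v\|_{L^2},\,2^{(\eps-b)q/2}Z_H(v)^{1/2}\big).
\]
The first two bounds and \eqref{gam} give $\|F_q\|_{\cH^1}\le C2^{(s+\eps/2)q}Z_H(v)^{1/2}$. By Lemma \ref{lem-sum},
\begin{equation}\label{fv}
\|fv_j\|_{\cH^\sigma}\le C\|v\|_{L^2}^\eps Z_H(v)^{(1-\eps)/2}.
\end{equation}
The same holds for the admissible function $f\phi$. Now
\begin{align*}
\int\phi\,\pa_if\,v_jv_k&=-\int\pa_i(\phi v_j)\,fv_k-\int\pa_iv_k\;f\phi v_j,\\
\int f\,\pa_i\phi\,v_jv_k&=\int\pa_i(\phi v_j)\,fv_k-\int\pa_iv_j\;f\phi v_k .
\end{align*}
We estimate each of the four integrals on the right by \eqref{dual}, \eqref{mult} and \eqref{fv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-trace}]
Let $\alpha=\gamma(\rho-r)/2$, so that $\alpha>\frac12$, and write $\langle\xi_1\rangle=(1+\xi_1^2)^{1/2}$. For nonnegative $\Phi$ and $\Psi$, the Cauchy--Schwarz inequality and $\int\xi_1^2|\xi|^{-2}\,d\xi_2=\pi|\xi_1|$ give
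\[
\Big\|\frac{|\xi_1|}{|\xi|}\Phi\Big\|_{L^2_{\xi_1}(L^1_{\xi_2})}\le C\|\langle\xi_1\rangle^{\alpha}\Phi\|_{L^2},\qquad\|\Psi\|_{L^1_{\xi_1}(L^2_{\xi_2})}\le C\|\langle\xi_1\rangle^\alpha\Psi\|_{L^2}.
\]
Young's convolution inequality, applied in each variable, then yields
\begin{equation}\label{conv}
\Big\|\Big(\frac{|\xi_1|}{|\xi|}\Phi\Big)*\Psi\Big\|_{L^2}\le C\|\langle\xi_1\rangle^\alpha\Phi\|_{L^2}\|\langle\xi_1\rangle^\alpha\Psi\|_{L^2}.
\end{equation}
Next, distinguishing $|\zeta|\le2|\eta|$ from $|\zeta|>2|\eta|$, we have
\[
|\zeta|^{s-1}|\zeta_1\eta_2-\zeta_2\eta_1|\le C\Big(\frac{|\zeta_1|}{|\zeta|}+\frac{|\eta_1|}{|\eta|}\Big)\,|\eta|\,\big(|\zeta|^{s/2}|\eta|^{s/2}+|\zeta+\eta|^s\big).
\]
Let $\ell$ be the symbol of $1+L$. Since $\beta\le\gamma$, we have $|\xi|^{s}\le C\ell^{\,r}$, and also $\langle\xi_1\rangle^\alpha\le C\ell^{(\rho-r)/2}$. By \eqref{conv} and the Cauchy--Schwarz inequality, the factor $|\zeta|^{s/2}|\eta|^{s/2}$ produces the term $j=0$ of the lemma, and $|\zeta+\eta|^s$ produces the term $j=r$.
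\end{proof}

\end{document}
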